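# Higher convolution Kleene algebras without the Möbius condition: an exact correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calk, Malbos, Pous and Struth give a two-out-of-three correspondence between local ω-catoids $C$, ω-quantales $Q$ and convolution ω-quantales $Q^C$. We replace it by an equivalence that covers semirings, Kleene algebras and quantales and needs no support hypotheses. Convolution Kleene algebras were known for Möbius catoids, which have no non-trivial invertible cells. We remove the Möbius condition: if $K$ is a Kleene algebra, then $K^C$ is a Kleene algebra as soon as it is a semiring. This yields convolution $(\omega,p)$-Kleene algebras, whose construction was left open. We also settle a question about the star axioms of higher Kleene algebras.

## 1. Introduction

### Known results

The main theorems of Calk, Malbos, Pous and Struth [CMPS, Theorems 8.5, 8.8, 8.10], which build on [CDS, FJSZ], concern three statements:

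- $C$ is a local ω-catoid;
- $Q$ is an ω-quantale;
- $Q^C$ is an ω-quantale.

They say that, under support conditions, any two imply the third. Theorem 10.1 of [CMPS] treats $(\omega,p)$-structures, where cells above dimension $p$ are invertible. Corollary 13.3 constructs convolution ω-semirings when the source and target maps have finite fibres ("finite valency"). For Kleene algebras, which are the structures used for higher rewriting in [CGMS], only powerset algebras are treated. General convolution is left open [CMPS, Remark 14.5].

The best later result I know is due to Cranch, Struth and Wagemaker [CSW]. A catoid is *Möbius* if each element has finitely many factorisations into non-identities, counting all lengths together. They prove that $K^C$ is a Kleene algebra if $K$ is one and $C$ is Möbius [CSW, Theorem 5.2], and they derive modal and $n$-dimensional versions. Their star is defined by recursion on length.

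The Möbius condition excludes all non-identity idempotent or invertible elements. So their theorem does not contain the classical one for matrices, as they point out. Nor does it apply to any $(n,p)$-category with a non-trivial cell above dimension $p$.

### What is new

1. **The Möbius condition is unnecessary** (Theorem A). This already improves [CSW] in dimension one.
2. **The correspondence becomes an equivalence** (Theorem B). The axioms for $K^C$ alone imply those for both $C$ and $K$. Finite valency is replaced by necessary and sufficient conditions. The theorem covers strong Kleene algebras and $(n,p)$-Kleene algebras for all $n\le\omega$.
3. **For quantales, the exact hypothesis is identified** (Corollary D). Theorem 8.5 of [CMPS] tacitly assumes that domain preserves infinite joins, and as literally stated it fails (Example 7.1).
4. **The question in [CMPS, Remark 14.1] is answered** (Theorem E). Of the four axioms linking stars with domain and codomain, two are redundant and two are independent.

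Theorem F shows that some restriction on $C$ or $K$ is unavoidable, even if one passes to functions with finitely many values and allows new elements to be adjoined.

## 2. Definitions and statements

Fix $1\le n\le\omega$. The indices $i,j$ range over natural numbers below $n$. The notions of $n$-catoid, $n$-semiring, $n$-quantale and $n$-Kleene algebra are those of [CMPS].

### Catoids

A *catoid* is a set $C$ with an associative multioperation $\odot:C\times C\to\mathcal PC$ and maps $s,t:C\to C$ such that
$$sx\odot x=\{x\}=x\odot tx,\qquad x\odot y\ne\emptyset\Rightarrow tx=sy.$$
It is *local* if the converse of the last implication also holds. The set $C_0=s(C)=t(C)$ of *identities* is the set of fixed points of $s$, and also of $t$. If $x\in y\odot z$, then $sx=sy$ and $tx=tz$ [FJSZ].

Put $\Delta(x)=\{(y,z):x\in y\odot z\}$. Following [CMPS], call $C$ *finitely decomposable* if every $\Delta(x)$ is finite. In [CSW] this is called "finitely 2-decomposable". All Möbius catoids and all finite catoids have this property.

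An *$n$-catoid* has catoid structures $(\odot_i,s_i,t_i)$, with identity sets $C_i$, such that:

- $a(x\odot_i y)\subseteq ax\odot_i ay$ for $i\ne j$ and $a\in\{s_j,t_j\}$;
- $(w\odot_jx)\odot_i(y\odot_jz)\subseteq(w\odot_iy)\odot_j(x\odot_iz)$ for $i<j$;
- $ab=ba=a$ for $i<j$, $a\in\{s_i,t_i\}$ and $b\in\{s_j,t_j\}$.

It is *strong* if the first inclusion is an equality for $i<j$. It is local, or finitely decomposable, if it is so in every dimension. Strict $n$-categories are strong local $n$-catoids.

### Value algebras

A *dioid* is an additively idempotent semiring. A *Kleene algebra* is a dioid with an operation $\star$ such that
$$1+\alpha\alpha^\star\le\alpha^\star,\qquad \gamma+\alpha\beta\le\beta\Rightarrow\alpha^\star\gamma\le\beta,$$
together with the mirror images of these laws. The star is unique if it exists.

A *modal semiring* is a dioid with maps $d,r$ that preserve $+$ and $0$ and satisfy $dr=r$, $rd=d$,
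$$\alpha\le d(\alpha)\alpha,\qquad d(\alpha\, d\beta)=d(\alpha\beta),\qquad d\alpha\le1,$$
and the mirror images of these three laws for $r$.

An *$n$-semiring* is a semilattice $(K,+,0)$ with modal semiring structures $(\cdot_i,1_i,d_i,r_i)$ such that, writing $K_i=d_i(K)$:

- $a(\alpha\cdot_i\beta)\le a\alpha\cdot_i a\beta$ for $i\ne j$ and $a\in\{d_j,r_j\}$ (*morphism laws*);
- $(\alpha\cdot_j\beta)\cdot_i(\gamma\cdot_j\delta)\le(\alpha\cdot_i\gamma)\cdot_j(\beta\cdot_i\delta)$ for $i<j$ (*interchange*);
- $d_jd_i=d_i$, that is $K_i\subseteq K_j$, for $i<j$.

It is *strong* if the morphism laws are equalities for $i<j$. It is an *$n$-quantale* if it is complete and its products preserve all joins in each argument.

An *$n$-Kleene algebra* is an $n$-semiring in which every product $\cdot_j$ has a Kleene star $\star_j$, and
$$q\cdot_i\beta^{\star_j}\le(q\cdot_i\beta)^{\star_j},\qquad \beta^{\star_j}\cdot_iq\le(\beta\cdot_iq)^{\star_j}\tag{1}$$
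for $i<j$ and $q\in K_i$. It is *strong* if it is a strong $n$-semiring and (1) holds for all $q\in K_j$.

All these notions are invariant under reversing one product and exchanging the two unary maps of that dimension. "By symmetry" refers to this.

### Convolution

To state an equivalence, we start from structures with almost no axioms.

An *$n$-magma* is a non-empty set $C$ with arbitrary multioperations $\odot_i$ and maps $s_i,t_i$. Put $C_i=s_i(C)$ and define $\Delta_i(x)$ as above.

An *$n$-prealgebra* is a semilattice $K\ne\{0\}$ with least element $0$, constants $1_i$, maps $d_i,r_i$, and binary operations $\cdot_i$ that preserve $+$ and $0$ in each argument.

Our standing hypothesis provides the sums needed for convolution.

> **(S)** Every family in $K$ indexed by a set $\Delta_j(x)$ has a join, and for $i\le j$ the product $\cdot_i$ preserves this join in each argument.

It holds automatically if all $\Delta_j(x)$ are finite, or if $K$ is complete and its products preserve joins.

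Let $\alpha\otimes X$ be the function with value $\alpha$ on $X\subseteq C$ and $0$ elsewhere. We omit braces around singletons. Give $K^C$ the pointwise sum and
$$(f*_ig)(x)=\bigvee_{(y,z)\in\Delta_i(x)}f(y)\cdot_ig(z),\qquad \mathrm{id}_i=1_i\otimes C_i.$$
Then $(\alpha\otimes X)*_i(\beta\otimes Y)=(\alpha\cdot_i\beta)\otimes(X\odot_iY)$.

We say that *$K^C$ is an $n$-semiring* if it becomes one for some maps $\mathrm{Dom}_i,\mathrm{Cod}_i$ that satisfy
$$\mathrm{Dom}_i(\alpha\otimes X)=d_i\alpha\otimes s_i(X),\qquad \mathrm{Cod}_i(\alpha\otimes X)=r_i\alpha\otimes t_i(X).\tag{2}$$
The maps used in [CMPS] satisfy (2).

If $K$ is an $n$-semiring, $\bigsqcup$ denotes a least upper bound in the poset $K_i$. It can differ from the join $\bigvee$ in $K$. We need three conditions.

> **(V)** For $e\in C_i$, every family in $K_i$ indexed by $s_i^{-1}(e)$ has a least upper bound in $K_i$, preserved by all maps $q\mapsto d_i(\alpha\cdot_iq)$. The same holds for $t_i^{-1}(e)$ and $q\mapsto r_i(q\cdot_i\alpha)$.
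>
> **(W)** For $i<j$ and $z\in C_j$, the set $K_j$ is closed under joins in $K$ of families indexed by $\Delta_i(z)\cap(C_j\times C_j)$.
>
> **(V⁺)** (For strong $K$.) For $i<j$, the least upper bounds in $K_j$ given by (V) are preserved by $q\mapsto q\cdot_iq'$ and $q\mapsto q'\cdot_iq$, for all $q'\in K_j$.

Each condition is automatic for finite families.

### Converses

Let $p<n$. For finite $n$ put $C_n=C$ and $K_n=K$.

An *$(n,p)$-catoid* is an $n$-catoid in which, for each $i\ge p$, $(C,\odot_i)$ is a groupoid whose inversion $x\mapsto x^{-_i}$ preserves $C_{i+1}$.

On the value side we ask, for each $i\ge p$, for an additive involution $\circ_i$ that reverses $\cdot_i$ and preserves $K_{i+1}$. Omitting the index $i$, one of the following laws is also imposed:

- *converse*: $\alpha\le\alpha\alpha^\circ\alpha$, which defines $(n,p)$-semirings and $(n,p)$-Kleene algebras;
- *strong converse*: $d\alpha\le\alpha\alpha^\circ$ and $r\alpha\le\alpha^\circ\alpha$;
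- the *modular law* $\alpha\beta\wedge\gamma\le(\alpha\wedge\gamma\beta^\circ)\beta$, which defines $(n,p)$-quantales.

On $K^C$ put $f^{\circ_i}(x)=f(x^{-_i})^{\circ_i}$. Our indices on inverses and converses are one lower than those of [CMPS].

### Results

**Theorem A.** *Let $C$ be a catoid and $K$ a Kleene algebra. If convolution is everywhere defined and makes $K^C$ a dioid, then $K^C$ is a Kleene algebra. In particular, this holds for every $K$ when $C$ is finitely decomposable.*

**Theorem B.** *Let $C$ be an $n$-magma and $K$ an $n$-prealgebra satisfying (S).*

**(a)** *$K^C$ is an $n$-semiring if and only if $C$ is a local $n$-catoid, $K$ is an $n$-semiring, and (V) and (W) hold. The maps $\mathrm{Dom}_i,\mathrm{Cod}_i$ are then unique. Their values vanish outside $C_i$, and for $e\in C_i$,*
$$\mathrm{Dom}_i(f)(e)=\bigsqcup_{s_ix=e}d_if(x),\qquad \mathrm{Cod}_i(f)(e)=\bigsqcup_{t_ix=e}r_if(x).\tag{3}$$

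**(b)** *This $n$-semiring is strong if and only if $C$ and $K$ are strong and (V⁺) holds.*

**(c)** *If $K^C$ is a (strong) $n$-semiring, then it is a (strong) $n$-Kleene algebra if and only if $K$ is.*

**(d)** *Suppose $K^C$ is an $n$-semiring, $C$ is an $(n,p)$-catoid, and $K$ carries maps $\circ_i$ for $i\ge p$. Then the maps $\circ_i$ are converses, or strong converses, on $K^C$ if and only if they are on $K$.*

*If $K$ is moreover an $n$-quantale, then $K^C$ is an $(n,p)$-quantale if and only if $K$ is one and its binary meets distribute over joins indexed by the sets $s_i^{-1}(e)$, for $i\ge p$ and $e\in C_i$.*

**Corollary C.** *Let $C$ be an $n$-magma with all $\Delta_i(x)$ finite, and let $K$ be an $n$-prealgebra. For each $i$, suppose that $s_i$ and $t_i$ have finite fibres, or that $d_i(K)$ has no infinite ascending chain. Then $K^C$ is a (strong) $n$-Kleene algebra if and only if $C$ is a (strong) local $n$-catoid and $K$ is a (strong) $n$-Kleene algebra. If in addition $C$ and $K$ are $(n,p)$-structures, so is $K^C$.*

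**Corollary D.** *Let $C$ be an $n$-magma and $Q$ a complete $n$-prealgebra whose products preserve all joins. Then $Q^C$ is a (strong) $n$-quantale if and only if $C$ is a (strong) local $n$-catoid, $Q$ is a (strong) $n$-quantale, and (W) holds.*

If every $d_j$ preserves all joins, then (W) holds and (3) is the formula of [CMPS].

For an example of Corollary C, let $C$ be the $(2,1)$-category of finite permutations under block sum and composition. Let $K$ consist of the rational subsets of $\mathbb Z^m$. Take both products to be Minkowski sum, converse to be negation, and $d_iX=r_iX=\{0\}$ for $X\ne\emptyset$. Then $K^C$ is a strong $(2,1)$-Kleene algebra. Here $C$ is neither Möbius nor of finite valency, and $K$ is not a quantale.

**Theorem E.** *Consider $n$-semirings, $n\ge2$, in which every product has a Kleene star.*

**(a)** *Both laws (1) always hold for $q\in K_i$.*

**(b)** *For $q\in K_j$, neither law in (1) follows from the other together with the remaining axioms of strong $n$-Kleene algebras.*

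For any catoid $C$ and dioid $K$, the functions $C\to K$ with finitely many values form a convolution dioid $K^{(C)}$, because addition is idempotent.

**Theorem F.** *There is a Kleene algebra $K$ with the following property. Let $C$ be a groupoid that has a loop of infinite order or a component with infinitely many objects. Then $K^{(C)}$ is not a subdioid of any Kleene algebra in which $(\alpha\otimes C_0)^\star=\alpha^\star\otimes C_0$ for all $\alpha\in K$.*

Every free groupoid is either finitely decomposable or covered by Theorem F.

## 3. The star: proof of Theorem A

We use the following facts about finite matrices over a Kleene algebra [K94]. Square matrices form a Kleene algebra. Each entry of $M^\star$ is given by a fixed Kleene algebra term in the entries of $M$. For a column $v$, the column $M^\star v$ is the least $w$ with $v+Mw\le w$. For square $M,N$ and rectangular $P$,
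$$PM\le NP\Rightarrow PM^\star\le N^\star P,\qquad NP\le PM\Rightarrow N^\star P\le PM^\star.\tag{4}$$

Suppose first that $C$ is finitely decomposable. Then $K^C$ is a dioid (see [CSW], or §4.3 below). The plan is to take the star of left multiplication by $f$, and to show that the resulting operator is again a left multiplication.

**Finite closed sets.** Call $F\subseteq C$ *closed* if $\Delta(x)\subseteq F\times F$ for all $x\in F$. The set
$$\{y: x\in(a\odot y)\odot b\text{ for some }a,b\}$$
contains $x$. It is finite by two applications of finite decomposability, and closed by associativity. Unions of closed sets are closed. So every finite subset of $C$ lies in a finite closed set.

For a finite closed $F$ and $f\in K^C$, define the $F\times F$ matrix
$$M_f(x,z)=\sum\{f(y):x\in y\odot z\}.$$
For a finite monoid this is the regular representation, familiar from Conway's monoid identities [Con]. Since $F$ is closed,
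$$(f*g)|_F=M_f\,g|_F.$$

**Least solutions.** Let $F'\subseteq F$ also be closed, with matrix $M'_f$. Let $\Pi$ be the $0/1$ matrix of restriction from $F$ to $F'$. Then $\Pi M_f=M_f'\Pi$, so $\Pi M_f^\star=(M'_f)^\star\Pi$ by (4). Hence there is a unique operator $S_f$ on $K^C$ such that
$$(S_fg)|_F=M_f^\star\,g|_F\quad\text{for all finite closed }F.$$
By the least-solution property for matrices, $S_fg$ is the least $h$ with $g+f*h\le h$.

**$S_f$ commutes with right multiplication.** For $w\in F$, let $P_w(x,y)$ be $1$ if $x\in y\odot w$ and $0$ otherwise. Then
$$(g*k)|_F=\sum_{w\in F}(P_w\,g|_F)\,k(w).$$
By idempotence of $+$, closedness of $F$ and associativity of $\odot$,
$$(M_fP_w)(x,z)=\sum\{f(y):x\in y\odot z\odot w\}=(P_wM_f)(x,z).$$
So $M_f^\star P_w=P_wM_f^\star$ by (4), and therefore $S_f(g*k)=(S_fg)*k$.

Define $f^\star=S_f(\mathrm{id})$. Explicitly,
$$f^\star|_F=M_f^\star\iota,\qquad\text{where }\iota=\mathrm{id}|_F.\tag{5}$$
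Then $f^\star*g=S_fg$ for all $g$. This gives the left unfold and induction laws.

**The other side.** Left induction gives $f^\star*f^\star\le f^\star$. So $a=f^\star$ satisfies
$$\mathrm{id}+f+a*a\le a.\tag{6}$$
Any solution $a$ of (6) satisfies $\mathrm{id}+f*a\le a$, and hence $f^\star\le a$. Thus $f^\star$ is the least solution of (6).

This description does not change when the product is reversed. Applying the construction to $C^{\mathrm{op}}$ and $K^{\mathrm{op}}$ therefore yields the same element $f^\star$, and proves the right unfold and induction laws.

**The remaining case.** Suppose some $\Delta(x)$ is infinite. By symmetry we may assume that its first projection contains distinct elements $y_0,y_1,\dots$. Given a sequence $(\alpha_m)$ in $K$, put $f(y_m)=\alpha_m$, and $f=0$ elsewhere. Then
$$(f*(1\otimes C))(x)=\bigvee_m\alpha_m,$$
so this join exists.

Multiply $f*(1\otimes C)$ by $\beta\otimes C_0$ on either side and use associativity. Evaluating at $x$ gives $\beta\bigvee\alpha_m=\bigvee\beta\alpha_m$ and $(\bigvee\alpha_m)\beta=\bigvee\alpha_m\beta$. So $K^C$ has pointwise countable joins, and convolution preserves them. Then $f^\star=\bigvee_mf^m$ satisfies the Kleene algebra axioms. ∎

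## 4. Proof of Theorem B(a) and (b)

We use standard facts about a modal semiring $K$ [DS]. The set $d(K)$ is the set of fixed points of $d$, and also of $r$. It contains $0$ and $1$, and it is a distributive lattice with join $+$ and with the product as meet. For $q\in d(K)$,
$$d(q\alpha)=q\,d\alpha,\qquad d\alpha\le q\iff\alpha\le q\alpha.\tag{7}$$
Consequently, whenever $\beta=\bigvee\beta_k$ exists,
$$d\beta=\bigsqcup d\beta_k.\tag{8}$$
Indeed, if $d\beta_k\le q$ for all $k$, then $\beta_k\le q\beta$ for all $k$. Hence $\beta\le q\beta$, and so $d\beta\le q$.

### 4.1. Recovering $C$ and $K$

Assume that $K^C$ is an $n$-semiring.

**Each dimension of $C$ is a local catoid.** Apply the unit laws to $\alpha\otimes x$ with $\alpha\neq0$. They show that $1_i$ is a unit for $\cdot_i$, so that $1_i\ne0$, and that
$$C_i\odot_ix=\{x\}=x\odot_iC_i.$$
From $\mathrm{Dom}_i(\mathrm{id}_i)=\mathrm{id}_i=\mathrm{Cod}_i(\mathrm{id}_i)$ and (2) we get $d_i1_i=1_i=r_i1_i$. Thus $X\mapsto1_i\otimes X$ embeds $(\mathcal PC,\cup,\odot_i,C_i,s_i,t_i)$ in the $i$-th modal semiring of $K^C$. So this structure on $\mathcal PC$ is a modal semiring.

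Drop the index on the operations. The multioperation $\odot$ is associative. The laws $d\alpha,r\alpha\le 1$ give $sx,tx\in C_i$. The laws $\alpha\le d(\alpha)\alpha$ and $\alpha\le\alpha\, r(\alpha)$ then give $sx\odot x=\{x\}=x\odot tx$. The law $d(\alpha\,d\beta)=d(\alpha\beta)$ and its mirror image give
$$x\odot y\ne\emptyset\iff x\odot sy\ne\emptyset\iff tx\odot sy\ne\emptyset.$$
The last set is contained in $\{tx\}\cap\{sy\}$. If $tx=sy$, the middle set is $\{x\}$. So we have a local catoid.

**$K$ is an $n$-semiring.** For $i<j$, the equation $\mathrm{Dom}_j(\mathrm{id}_i)=\mathrm{id}_i$ gives $s_j(C_i)=C_i$. Hence $C_i\subseteq C_j$.

Fix $o\in C_0$. It is an identity in every dimension, so
$$\alpha\mapsto\alpha\otimes o\tag{9}$$
is injective and preserves $+$, $0$ and all $\cdot_i,d_i,r_i$. Therefore $K$ satisfies every axiom that does not mention a unit. The unit laws were proved above, and $d_i\alpha,r_i\alpha\le1_i$ follow by evaluation at $o$.

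**$C$ is an $n$-catoid.** We now know that $1_0\in K_i$ for every $i$. So
$$X\mapsto1_0\otimes X\tag{10}$$
is an order embedding that preserves all products, domains and codomains. Applied to singletons, it gives the first two $n$-catoid axioms.

For the third, let $i<j$, $a\in\{s_i,t_i\}$ and $b\in\{s_j,t_j\}$. Since $C_i\subseteq C_j$, we have $ba=a$. Apply $a$ to $x\in s_jx\odot_jx$ or to $x\in x\odot_jt_jx$. This shows that the $j$-identities $ax$ and $abx$ are $j$-composable, so they are equal.

### 4.2. Uniqueness, and necessity of (V) and (W)

Let $T_i$ be the set of functions $C\to K_i$ that vanish outside $C_i$. We drop the index $i$ on operations when only one dimension is involved. If $P$ vanishes outside $C_i$, then
$$(P*f)(x)=P(sx)f(x),\qquad(f*P)(x)=f(x)P(tx).$$

Every value of $\mathrm{Dom}$ lies below $\mathrm{id}$, and so vanishes outside $C_i$. Let $P$ vanish outside $C_i$, and let $e\in C_i$. The function $1\otimes e$ is fixed by $\mathrm{Dom}$, so (7) and (2) give
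$$(1\otimes e)*\mathrm{Dom}P=\mathrm{Dom}((1\otimes e)*P)=d(P(e))\otimes e.$$
Thus $(\mathrm{Dom}P)(e)=d(P(e))$, and the image of $\mathrm{Dom}$ is exactly $T_i$.

For $P\in T_i$, applying (7) in both $K^C$ and $K$ now gives
$$\mathrm{Dom}f\le P\iff df(x)\le P(sx)\text{ for all }x.\tag{11}$$
This proves that the least upper bounds in (3) exist and that (3) holds.

**(V).** Given a family $(q_x)$ in $K_i$ indexed by $s^{-1}(e)$, extend it by zero to a function $f$. Then $\bigsqcup q_x$ exists by (3). Evaluating
$$\mathrm{Dom}((\alpha\otimes e)*\mathrm{Dom}f)=\mathrm{Dom}((\alpha\otimes e)*f)$$
at $e$ gives $d(\alpha\bigsqcup q_x)=\bigsqcup d(\alpha q_x)$. The other half of (V) follows by symmetry.

**(W).** We may assume that $I=\Delta_i(z)\cap(C_j\times C_j)$ is infinite. One of its two projections has the same cardinality as $I$. By symmetry, assume it is the first.

Take a family in $K_j$ indexed by $I$, with join $\sigma$ in $K$. Let $f$ enumerate this family on the first projection of $I$ and vanish elsewhere. Let $g=1_i\otimes C_j$. Then $f,g\in T_j$ and $(f*_ig)(z)=\sigma$.

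The morphism law gives $\mathrm{Dom}_j(f*_ig)\le f*_ig$, so $d_j\sigma\le\sigma$. Since $\sigma\le1_j$, we also have $\sigma\le d_j\sigma\cdot_j\sigma\le d_j\sigma$. Hence $\sigma\in K_j$.

### 4.3. Sufficiency

Let $C$ be a local $n$-catoid and $K$ an $n$-semiring, and assume (S), (V) and (W).

**Products.** These calculations are as in [CDS, CMPS]. The unit and distributive laws are immediate. By (S), both bracketings of $f*_ig*_ih$ take at $x$ the value
$$\bigvee\{f(a)\cdot_ig(b)\cdot_ih(c):x\in a\odot_ib\odot_ic\}.$$
For $i<j$, (S) also shows that $((f*_jg)*_i(h*_jk))(x)$ is the join of the elements
$$(f(a)\cdot_jg(b))\cdot_i(h(c)\cdot_jk(c')),\qquad x\in(a\odot_jb)\odot_i(c\odot_jc').$$
By interchange in $K$ and in $C$, each of them is below $((f*_ih)*_j(g*_ik))(x)$.

**Modal axioms.** Define $\mathrm{Dom}_i$ and $\mathrm{Cod}_i$ by (3), which is possible by (V). Then (2) and (11) hold. Both maps take values in $T_i$, fix $T_i$ pointwise, and preserve $+$ and $0$. Also $f\le \mathrm{Dom}_if*_if$, and $T_i\subseteq T_j$ for $i<j$. Up to symmetry, it remains to prove $\mathrm{Dom}(f*g)=\mathrm{Dom}(f*\mathrm{Dom}\,g)$ and the morphism laws.

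For $P\in T_i$, we use (8), (11) and locality of $C$, then (V), and then (11) again:
$$\begin{aligned}
\mathrm{Dom}(f*g)\le P
&\iff d\big(f(x)\,dg(y)\big)\le P(sx)\text{ whenever }tx=sy\\
&\iff d\big(f(x)\,(\mathrm{Dom}\,g)(tx)\big)\le P(sx)\text{ for all }x\\
&\iff \mathrm{Dom}(f*\mathrm{Dom}\,g)\le P.
\end{aligned}$$
Both functions lie in $T_i$, so they are equal.

**Morphism laws.** Let $i\ne j$, $A=\mathrm{Dom}_jf$ and $B=\mathrm{Dom}_jg$. Let $P$ vanish outside $C_j$, and for $z\in C_j$ put
$$P(z)=\bigvee\{d_j(A(u)\cdot_iB(v)):u,v\in C_j,\ z\in u\odot_iv\}.$$
This join exists by (S). If $i<j$, it lies in $K_j$ by (W). If $i>j$, its only term has $u=v=z$. So $P\in T_j$ in both cases. The morphism law in $K$ gives $P\le A*_iB$.

Let $w\in x\odot_iy$, $u=s_jx$ and $v=s_jy$. Then $s_jw\in u\odot_iv$ and
$$d_j(f(x)\cdot_ig(y))\le A(u)\cdot_iB(v).$$
Applying $d_j$ to both sides shows that the left side is at most $P(s_jw)$. By (8) and (11),
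$$\mathrm{Dom}_j(f*_ig)\le P\le A*_iB.$$
This proves (a).

### 4.4. Strong structures

Suppose $K^C$ is strong. Then $K$ and $C$ are strong, by the embeddings (9) and (10).

Let $i<j$ and $q'\in K_j$. Extend a family $(q_x)$ in $K_j$ indexed by $s_j^{-1}(e)$ by zero to a function $f$. Put $g=q'\otimes C_i\in T_j$. Evaluating $\mathrm{Dom}_j(f*_ig)=\mathrm{Dom}_jf*_ig$ at $e$ gives
$$\bigsqcup(q_x\cdot_iq')=\Big(\bigsqcup q_x\Big)\cdot_iq'.$$
The other cases of (V⁺) follow by symmetry.

Conversely, suppose that $C$ and $K$ are strong and (V⁺) holds. Let $i<j$, $u,v\in C_j$ and $z\in u\odot_iv$. Whenever $s_jx=u$ and $s_jy=v$, there is some $w\in x\odot_iy$ with $s_jw=z$, because $C$ is strong. Hence
$$d_jf(x)\cdot_id_jg(y)=d_j(f(x)\cdot_ig(y))\le\mathrm{Dom}_j(f*_ig)(z).$$
Take least upper bounds over $x$ and then over $y$, using (V⁺). This gives $A(u)\cdot_iB(v)\le\mathrm{Dom}_j(f*_ig)(z)$. So $A*_iB\le\mathrm{Dom}_j(f*_ig)$. The codomain law follows by symmetry, which proves (b). ∎

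## 5. Stars in higher dimensions

### Proof of Theorem E(a)

Let $i<j$ and $q\in K_i$. Put $\varepsilon=q\cdot_i1_j$, so that $\varepsilon\le1_j$. Since $q=q\cdot_jq$ and $\beta=1_j\cdot_j\beta=\beta\cdot_j1_j$, interchange gives
$$q\cdot_i\beta\le\varepsilon\cdot_j(q\cdot_i\beta)\le\varepsilon\cdot_j\beta,\qquad q\cdot_i\beta\le(q\cdot_i\beta)\cdot_j\varepsilon.$$

Conversely, $\gamma=\varepsilon\cdot_j\beta$ satisfies $\gamma\le\beta$ and
$$d_i\gamma\le d_i\varepsilon\cdot_jd_i\beta\le q\cdot_j1_j=q.$$
By (7), $\gamma\le q\cdot_i\gamma\le q\cdot_i\beta$. Thus $q\cdot_i\beta=\varepsilon\cdot_j\beta$ for every $\beta$.

In particular $\varepsilon\cdot_j\beta\le(q\cdot_i\beta)\cdot_j\varepsilon$. The scalar case of (4) now gives
$$q\cdot_i\beta^{\star_j}=\varepsilon\cdot_j\beta^{\star_j}\le(q\cdot_i\beta)^{\star_j}\cdot_j\varepsilon\le(q\cdot_i\beta)^{\star_j}.$$
The other law follows by symmetry. ∎

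### Proof of Theorem B(c)

**From $K^C$ to $K$.** With $o\in C_0$, define $\alpha^{\star_j}=(\alpha\otimes o)^{\star_j}(o)$. For every $i$ and $f$,
$$((\alpha\otimes o)*_if)(o)=\alpha\cdot_if(o),\qquad(f*_i(\alpha\otimes o))(o)=f(o)\cdot_i\alpha.$$
Apply each unfold law, induction law or law (1) of $K^C$ to elements in the image of (9), and evaluate at $o$. This gives the same law in $K$.

**From $K$ to $K^C$.** The stars exist by Theorem A. By Theorem E(a), $K^C$ is then an $n$-Kleene algebra. It remains to treat the strong case. Fix $i<j$, $U\in T_j$ and $g\in K^C$, and put $h=U*_ig$. By symmetry it suffices to prove
$$U*_ig^{\star}\le h^{\star}.\tag{12}$$
For the rest of the proof, stars, powers, closed sets and matrices all refer to dimension $j$.

Suppose first that some $\Delta_j(x)$ is infinite. By (S), countable joins exist in $K^C$, and $*_i$ and $*_j$ preserve them. So stars are joins of powers. As $K^C$ is strong, $U*_i\mathrm{id}_j$ lies in $T_j$, and hence below $\mathrm{id}_j$. Interchange and $U=U*_jU$ give $U*_ig^m\le h^m$ by induction on $m$. This proves (12).

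Now suppose that all $\Delta_j(x)$ are finite. Fix $u\in C_j$, $x_0\in C$ and $z_0\in u\odot_ix_0$, and put $\varphi(\alpha)=U(u)\cdot_i\alpha$. We must show that
$$\varphi(g^\star(x_0))\le h^\star(z_0).$$
Choose a finite closed set $F$ containing $x_0$ and $z_0$, and put $k=\varphi\circ g$.

*Step 1: the weights.* The map $\varphi$ preserves $+$ and $0$. Since $K$ is a strong $n$-Kleene algebra and $U(u)\in K_j$,
$$\varphi(1_j)\le1_j,\qquad\varphi(\alpha\cdot_j\beta)\le\varphi\alpha\cdot_j\varphi\beta,\qquad\varphi(\alpha^\star)\le(\varphi\alpha)^\star.$$
By induction, $\varphi(\tau(\alpha_1,\dots,\alpha_m))\le\tau(\varphi\alpha_1,\dots,\varphi\alpha_m)$ for every Kleene algebra term $\tau$. By (5), $g^\star(x_0)$ is such a term in the values of $g$ on $F$, and the term does not depend on $g$. Therefore
$$\varphi(g^\star(x_0))\le k^\star(x_0).$$

*Step 2: the cells.* We show that $k^\star(x_0)\le h^\star(z_0)$. Composition with $u$ may be multivalued, so we work on its graph
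$$R=\{(x,z)\in F\times F:z\in u\odot_ix\}.$$
Define an $R\times R$ matrix by
$$N\big((x,z),(x',z')\big)=\sum\{k(y):(y,w)\in R,\ x\in y\odot_jx',\ z\in w\odot_jz'\}.$$
Let $\Pi_1$ and $\Pi_2$ be the $R\times F$ matrices whose row $(x,z)$ has $1_j$ in column $x$ and column $z$ respectively, and $0$ elsewhere. We claim that
$$\Pi_1M_k\le N\Pi_1,\qquad N\Pi_2\le\Pi_2M_h,\qquad\Pi_1\iota\le\Pi_2\iota.$$

For the first inequality, let $(x,z)\in R$ and $x\in y\odot_jx'$. Then
$$z\in(u\odot_ju)\odot_i(y\odot_jx')\subseteq(u\odot_iy)\odot_j(u\odot_ix').$$
Since $F$ is closed, there are $(y,w),(x',z')\in R$ with $z\in w\odot_jz'$. So every summand $k(y)$ of $M_k(x,x')$ occurs in the entry $((x,z),x')$ of $N\Pi_1$.

The second inequality holds because $k(y)=U(u)\cdot_ig(y)\le h(w)$ whenever $(y,w)\in R$.

For the third, let $(x,z)\in R$ with $x\in C_j$. Since $C$ is strong, $z\in u\odot_ix=s_j(u\odot_ix)\subseteq C_j$.

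Now (4) gives
$$\Pi_1M_k^\star\iota\le N^\star\Pi_1\iota\le N^\star\Pi_2\iota\le\Pi_2M_h^\star\iota.$$
Row $(x_0,z_0)$ reads $k^\star(x_0)\le h^\star(z_0)$. Together with Step 1, this proves (12). ∎

## 6. Converses and the corollaries

### Proof of Theorem B(d)

Fix $i\ge p$ and drop it from the operations. Each law in question passes from $K^C$ to $K$ through the embedding (9), since $o^-=o$.

For the other direction we follow [CMPS, §§9, 13], taking care over infinite joins. The involution of $K$ is an order automorphism, so it preserves all existing joins. Also, $x\in y\odot z$ if and only if $x^-\in z^-\odot y^-$. Hence $f\mapsto f^\circ$ is an additive involution that reverses convolution. It preserves $T_{i+1}$, where $T_n=K^C$ for finite $n$.

*Converse.* If $K$ satisfies the converse law, then
$$f(x)\le f(x)\,f^\circ(x^-)\,f(x)\le(f*f^\circ*f)(x).$$

*Strong converse.* In a groupoid, the first projection is a bijection from $\Delta(x)$ to $s^{-1}(sx)$. So $\sigma=\bigvee_{sx=e}df(x)$ exists by (S), and $\sigma^\circ\le1^\circ=1$. If $K$ has strong converse, then
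$$(\mathrm{Dom}f)(e)=d\sigma\le\sigma\sigma^\circ\le\sigma\le\bigvee_{sx=e}f(x)f(x)^\circ=(f*f^\circ)(e).$$
The law for $\mathrm{Cod}$ follows by symmetry.

*Modular law.* Assume the modular law and the stated distributivity in $K$. Since $x\in y\odot z$ implies $y\in x\odot z^-$,
$$\begin{aligned}
((f*g)\wedge h)(x)&=\bigvee_{x\in y\odot z}\big(f(y)g(z)\wedge h(x)\big)\\
&\le\bigvee_{x\in y\odot z}\big(f(y)\wedge h(x)g(z)^\circ\big)g(z)\\
&\le\big((f\wedge(h*g^\circ))*g\big)(x).
\end{aligned}$$

Conversely, assume the modular law in $K^C$. Extend a family $(\alpha_y)$ indexed by $s^{-1}(e)$ by zero to a function $f$. Take $g=1\otimes C$ and $h=\gamma\otimes e$. At $e$, the modular law reads
$$\Big(\bigvee\alpha_y\Big)\wedge\gamma\le\bigvee(\alpha_y\wedge\gamma).$$
This is the required distributivity. ∎

### Proof of Corollary C

Conditions (S) and (W) concern only finite joins here. Under either finiteness hypothesis, every family in (V) has a finite subfamily whose sum bounds the whole family. That sum is the least upper bound, and every additive map preserves it. So (V) holds, as does (V⁺) in the strong case. Now apply Theorem B. ∎

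### Proof of Corollary D

Condition (S) holds, $Q^C$ is complete, and its products preserve joins. In an $n$-quantale, (8) gives $\bigsqcup q_x=d(\bigvee q_x)$, and hence
$$d\Big(\alpha\bigsqcup q_x\Big)=d\Big(\bigvee\alpha q_x\Big)=\bigsqcup d(\alpha q_x).$$
So (V) holds. If $Q$ is strong, then for $i<j$ and $q_x,q'\in Q_j$,
$$\Big(\bigsqcup q_x\Big)\cdot_iq'=d_j\Big(\bigvee(q_x\cdot_iq')\Big)=\bigsqcup(q_x\cdot_iq').$$
So (V⁺) holds. Now apply Theorem B. ∎

## 7. Counterexamples

### Example 7.1: condition (W) is not automatic

Let $Q$ be the chain of ordinals $0<1<\dots<\omega<\omega+1$. Let every product be $\min$, with unit $\omega+1$. Let every $d_i$ and $r_i$ send $\omega$ to $\omega+1$ and fix all other elements. This map is monotone, inflationary and idempotent, so $Q$ is a strong ω-quantale.

Let $C$ be the group $\mathbb Z$, viewed as an ω-category with one object and $C_1=C$. Then $\Delta_0(0)$ is infinite, and $\bigvee_{m<\omega}m=\omega\notin Q_1$. So (W) fails. By Corollary D, no maps satisfying (2) make $Q^C$ an ω-quantale.

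One can also see the failure directly for the formula of [CMPS], which has $\bigvee$ in place of $\bigsqcup$ in (3). For $f(m)=|m|$ it gives $\mathrm{Dom}_0(f)(0)=\omega$, but $\mathrm{Dom}_0(\mathrm{Dom}_0f)(0)=\omega+1$.

### Kleene algebras from ordered groups

The following is a variant of an example of Kozen [K90]. Let $G$ be a group with a total order that is invariant under multiplication on both sides. Let $K(G)$ be the chain obtained from $G$ by adjoining a least element $0$ and a greatest element $\top$. Addition is $\max$. Multiplication extends that of $G$, with $0$ absorbing everything and $\top$ absorbing all non-zero elements.

Put $\alpha^\star=1$ if $\alpha\le1$, and $\alpha^\star=\top$ otherwise. This is a Kleene algebra. Indeed, for $\alpha>1$, either of $\alpha\beta\le\beta$ and $\beta\alpha\le\beta$ forces $\beta\in\{0,\top\}$.

### Proof of Theorem E(b)

Let $\langle h\rangle$ be infinite cyclic, with $h>1$. Collapsing it to the trivial group defines a dioid homomorphism $\psi:K(\langle h\rangle)\to K(\{1\})$. It does not preserve the star, because $\psi(h^\star)=\top$ and $\psi(h)^\star=1$.

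For $0\le a\le b\le2$, put $L_{12}=K(\langle h\rangle)$, $L_{02}=K(\{1\})$, and $L_{ab}=\{0,1\}$ otherwise. Define $\mu:L_{ab}\times L_{bc}\to L_{ac}$ by
$$\mu(\alpha,\beta)=\begin{cases}\alpha\,\psi(\beta)&\text{if }(a,b,c)=(0,1,2),\\ \alpha\beta&\text{otherwise.}\end{cases}$$
In the second case one factor is a diagonal entry, and so is $0$ or $1$.

The maps $\mu$ are biadditive, and they vanish exactly when an argument does. They satisfy
$$\mu(\alpha\alpha',\beta\beta')=\mu(\alpha,\beta)\,\mu(\alpha',\beta').\tag{13}$$
They are associative, since any three composable entries include a diagonal one.

Let $L=\prod_{a\le b}L_{ab}$, viewed as a set of upper triangular matrices.

- Let $\cdot_0$ be the matrix product formed with $\mu$. Let $d_0\alpha$ and $r_0\alpha$ be the diagonal $0/1$ matrices that mark the non-zero rows and the non-zero columns of $\alpha$. The diagonal part of $\alpha$ is below $1_0$, and its strictly upper part has cube zero. So $\alpha^{\star_0}=1_0+\alpha+\alpha\cdot_0\alpha$ is a Kleene star.
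- For $j\ge1$, let $\cdot_j$ and $\star_j$ act entrywise. Let $d_j=r_j$ replace every non-zero entry by $1$.

Sums and products of non-zero entries are non-zero. So the positions of the non-zero entries behave as for Boolean matrices, which gives the modal axioms, the morphism laws and their strong forms. Also $d_jd_i=d_i$ for $i<j$. Interchange follows from (13) when $i=0$, and from commutativity when $i\ge1$. Thus $L$ is a strong $n$-semiring with Kleene stars.

*The first law in (1) fails.* Let $q$ have the single non-zero entry $q_{01}=1$, and let $\beta$ have the single non-zero entry $\beta_{12}=h$. The $(0,2)$ entry of $q\cdot_0\beta^{\star_1}$ is $\top$, while that of $(q\cdot_0\beta)^{\star_1}$ is $1$.

*The second law holds.* Let $q$ be any $0/1$ matrix. For $i\ge1$ the law is immediate entrywise. For $i=0$, the $(a,c)$ entry of $\beta^{\star_j}\cdot_0q$ is $\sum_b\mu(\beta_{ab}^\star,q_{bc})$. The term with $b=c$ is at most $(\beta_{ac}q_{cc})^\star$. In a term with $b<c$ we have $b\le1$, so $\beta_{ab}^\star=1$ and the term is at most $1$. Every term is therefore below $((\beta\cdot_0q)_{ac})^\star$.

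Reversing $\cdot_0$ gives a model in which the first law holds and the second fails. ∎

### Proof of Theorem F

Let $G$ be the group of pairs $(\lambda,\nu)\in\mathbb Q_{>0}\times\mathbb Q$, with product
$$(\lambda,\nu)(\lambda',\nu')=(\lambda\lambda',\lambda\nu'+\nu).$$
The lexicographic order is invariant on both sides. The elements $h=(1,1)$ and $\xi=(2,0)$ satisfy
$$h>1,\qquad\xi>1,\qquad h^2\xi h^{-1}=\xi.$$
Take $K=K(G)$.

The groupoid $C$ contains disjoint non-empty sets $Z_m$, for $m\in\mathbb Z$, with $Z_m\odot Z_{m'}=Z_{m+m'}$. If $c$ is a loop of infinite order, take $Z_m=\{c^m\}$. Otherwise choose arrows $c_k$, for $k\in\mathbb Z$, with a common source and distinct targets, and take $Z_m=\{c_k^-c_{k+m}:k\in\mathbb Z\}$.

Suppose that $K^{(C)}$ lies in a Kleene algebra as described, and write its product by juxtaposition. Put
$$u=h^2\otimes Z_1,\quad v=h^{-1}\otimes Z_{-1},\quad H=h\otimes C_0,\quad E=1\otimes Z_0,\quad X=\xi\otimes Z_0,$$
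$$T^+=\top\otimes\bigcup_{m>0}Z_m,\qquad T^-=\top\otimes\bigcup_{m<0}Z_m.$$
We bound $w=u^\star Ev^\star$ from below and from above.

The element $H$ commutes with $u$, and hence with $u^\star$. Also $HE=uEv$. So $Hw=u^\star uEvv^\star\le w$, and star induction gives
$$\top\otimes Z_0=H^\star E\le w.$$

Put $y=Xv^\star+T^+$. Then $Ev^\star\le y$. Since $uXv=X$, we also have
$$uy=uX+uXvv^\star+uT^+\le y.$$
So $w\le y$. Finally, $(X+T^-)v\le T^-$ gives $Xv^\star\le X+T^-$. Altogether,
$$\top\otimes Z_0\le X+T^-+T^+.$$
Both sides lie in $K^{(C)}$. Evaluating at a point of $Z_0$ gives $\top\le\xi$, a contradiction. ∎
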